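\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\tba}{\tilde{\mathbf{a}}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[An orbifold of order three]
{A short proof of the classification of simple modules for the
order three orbifold of $V_{\sqrt{2}A_2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tanabe and Yamada proved that the fixed point subalgebra of
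$V_{\sqrt{2}A_2}$ under a rotation of order three is rational and
$C_2$-cofinite and has exactly $30$ simple modules. We prove this by
formal calculus. The main step recovers twisted
$V_{\sqrt{2}A_2}$-modules from an arbitrary graded module for the
subalgebra by diagonalizing commuting Euler operators. No fusion
rules, tensor categories, modular invariance or computer
calculations are used.
\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be an automorphism of finite order of a vertex operator
algebra $V$. Every $g^j$-twisted $V$-module restricts to a module
for the fixed point subalgebra $V^g$, and it is well understood how
the simple ones decompose \cite{MT}. The hard part of orbifold
theory is the converse. One has to show that $V^g$ has no other
simple modules and no nonsplit extensions.

An early case of order greater than two was settled by Tanabe and
Yamada \cite{TY}. Let $L=\sqrt{2}A_2$ and let $\tau$ be the
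automorphism of $V_L$ induced by a rotation of order three. They
showed that $V_L^\tau$ is rational and $C_2$-cofinite, and that its
simple modules are precisely the $30$ which occur in untwisted and
twisted $V_L$-modules. Their proof rests on the representation
theory and fusion rules of two $W_3$ algebras, and on relations in
the Zhu algebra found by computer.

The theorem can now also be deduced from general results.
$C_2$-cofiniteness of fixed point subalgebras was proved by Miyamoto
\cite{M1,M2} for cyclic groups and by Riesen \cite{R} for all finite
groups. Dong, Ren and Wang \cite{DRW} have shortened Riesen's proof.
Rationality and the classification then follow from the work of
Carnahan and Miyamoto \cite{CM} or McRae \cite{McR}. These authors
pass from a $V^g$-module $M$ to twisted $V$-modules by forming
$V\boxtimes M$. That step requires the logarithmic tensor product
theory of Huang, Lepowsky and Zhang \cite{HLZ}, including its
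convergence and associativity theorems.

In this paper we prove the whole theorem of Tanabe and Yamada,
replacing that step by an elementary argument. Call a set of
eigenvectors of $\tau$ neutral if the product of their eigenvalues
is $1$. A $V_L^\tau$-module assigns a formal series in
$z_1-1,\ldots,z_n-1$ to any neutral set $a^1,\ldots,a^n\in V_L$,
since their product lies in $V_L^\tau$. A neutral subset $S$ acts on
the module through $V_L^\tau$ on its own. Consequently, once the
poles are cleared, the series is a finite sum of eigenvectors of
$\sum_{i\in S}z_i\,\partial/\partial z_i$ with integer eigenvalues.
There may be too few neutral subsets to conclude anything. However,
$V_L$ contains eigenvectors $d\notin V_L^\tau$ whose regularized cube
is a nonzero scalar, and inserting three copies of $d$ supplies
enough of them. It follows that the series is a Laurent polynomial
in the $z_i^{1/3}$. Expansion at the origin then gives the twisted
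vertex operators.

The idea of moving invariant subsets of the variables, after adding
auxiliary fields which fuse to the vacuum, appears in Riesen's paper
\cite{R}. There the subsets are translated in order to bound weights
modulo $C_2$. Our proof of $C_2$-cofiniteness is a version of the
method of \cite{R,DRW} adapted to the present example. Module
structures on spaces of linear functionals, as in Section
\ref{sec:Classification}, follow Li's regular representations
\cite{Li2} and their twisted form due to Li and Sun \cite{LS}. What
we believe to be new is the use of dilations to prove Proposition
\ref{prop:algebraic}, and the resulting proof of rationality and
completeness. Apart from basic formal calculus, we use only the
classical representation theory of $V_L$ itself and the two theorems
stated at the end of Section \ref{sec:Preliminaries}. All of this
predates \cite{TY}.

Section \ref{sec:Preliminaries} fixes notation and records a formula
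for products of vertex operators. In Section \ref{sec:Subalgebra} we
list the $30$ modules, introduce the vector $d$, and prove
$C_2$-cofiniteness. Section \ref{sec:Structure} treats the matrix
coefficients of an arbitrary graded $V_L^\tau$-module. In Section
\ref{sec:Classification} we construct the twisted modules and obtain
the classification and the rationality.

\section{Preliminaries}\label{sec:Preliminaries}

Our references for vertex operator algebras and twisted modules are
\cite{DLM1,FHL,K}. Let $V=\bigoplus_{k\ge0}V_k$ be a vertex operator
algebra of CFT type, so that $V_0=\C\1$, and let $\tau$ be an
automorphism of order three. Put $\xi=\exp(2\pi\sqrt{-1}/3)$,
$V^r=\{v\in V\mid\tau v=\xi^rv\}$ and $U=V^0$. We write $v^0$ for
the component of $v\in V$ in $U$. A nonzero vector
$a\in V_k\cap V^r$ is called \emph{homogeneous}, of weight
$\wt a=k$ and \emph{charge} $r(a)=r$. Charges are read modulo $3$.
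The set $\N$ contains $0$.

A weak $\tau^j$-twisted $V$-module is a vector space $W$ with
operators $Y_W(a,z)=\sum_k a_kz^{-k-1}$, linear in $a\in V$, such
that $Y_W(\1,z)=\mathrm{id}$ and the following holds. For
homogeneous $a,b$ and $\rho=jr(a)/3$, we have
$Y_W(a,z)W\subset z^{-\rho}W((z))$ and
\begin{equation}\label{eq:Jacobi}
\begin{split}
&z_0^{-1}\delta\Big(\frac{z_1-z_2}{z_0}\Big)Y_W(a,z_1)Y_W(b,z_2)\\
&\qquad-z_0^{-1}\delta\Big(\frac{z_2-z_1}{-z_0}\Big)
Y_W(b,z_2)Y_W(a,z_1)\\
&\quad=z_2^{-1}\Big(\frac{z_1-z_0}{z_2}\Big)^{-\rho}
\delta\Big(\frac{z_1-z_0}{z_2}\Big)Y_W(Y(a,z_0)b,z_2).
\end{split}
\end{equation}
It is \emph{ordinary} if $L(0)$ is diagonalizable with finite
dimensional eigenspaces, and the eigenvalues in each coset of
$\frac13\Z$ are bounded below. An $\N$-grading of a weak $U$-module
is a decomposition $M=\bigoplus_{m\in\N}M_{(m)}$ with
$u_kM_{(m)}\subset M_{(m+\wt u-k-1)}$. Every ordinary $U$-module has
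one. Gradings of twisted modules are defined in the same way. We
call $U$ \emph{rational} if every $\N$-graded weak $U$-module is a
direct sum of simple ones, and \emph{$C_2$-cofinite} if
$C_2(U)=\spn\{u_{-2}v\mid u,v\in U\}$ has finite codimension in $U$.

For $a,b\in V$ let $N(a,b)=N(b,a)$ be the least $N\in\N$ such that
$a_kb=0$ for all $k\ge N$. A \emph{list} is a finite sequence
$\ba=(a^1,\ldots,a^n)$ of homogeneous vectors. For
$x=(x_1,\ldots,x_n)$ and $v\in V$, set
\begin{align*}
X_\ba(x)&=\prod_{i<k}(x_i-x_k)^{N(a^i,a^k)}\,
Y(a^1,x_1)\cdots Y(a^n,x_n),\\
X_\ba[v]&=\prod_i x_i^{N(a^i,v)}\,X_\ba(x)v.
\end{align*}
By locality the vertex operators in $X_\ba(x)$ may be written in any
order. Hence $X_\ba[v]\in V[[x]]$, and permuting a list together
with its variables changes $X_\ba$ at most by a sign. Associativity
takes the form
\begin{equation}\label{eq:assoc}
X_\ba(t+x_1,\ldots,t+x_n)=Y(X_\ba[\1],t),
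\end{equation}
where the left side is expanded in nonnegative powers of the $x_i$.
Indeed, the coefficient of each monomial in $x$ on either side is a
field in $t$ which is local with all vertex operators, and both
sides send $\1$ to $e^{tL(-1)}X_\ba[\1]$. Two such fields which
agree on $\1$ are equal \cite[Theorem 4.4]{K}.

For $S\subset\{1,\ldots,n\}$ we denote by $\ba_S$ and $x_S$ the
corresponding sublists, and by $S^c$ the complement. A nonempty $S$
is \emph{neutral} if $\sum_{i\in S}r(a^i)\equiv0\pmod 3$.

\begin{lem}\label{lem:cluster}
Let $S$ be neutral for $\ba$ and let $v\in V$. There are a
polynomial $P(x)$, an integer $c\le\sum_{i\in S}\wt a^i$, vectors
$u_\al\in U_{c+|\al|}$ for $\al\in\N^S$, and a series
$v'\in V[[x_{S^c}]]$ such that, in $V((t))[[x]]$,
\begin{equation}\label{eq:cluster}
X_\ba[v](t+x_S,x_{S^c})
=P(t+x_S,x_{S^c})\sum_\al x_S^\al\,Y(u_\al,t)v'.
\end{equation}
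\end{lem}

\begin{proof}
Move the operators indexed by $S$ to the left. This gives
$X_\ba[v]=P(x)X_{\ba_S}(x_S)v'$ with $v'=X_{\ba_{S^c}}[v]$ and a
polynomial $P$. Write $X_{\ba_S}[\1]=\sum_\al u_\al x_S^\al$. Then
$u_\al\in U$ because $S$ is neutral, and its weight is $c+|\al|$,
where
\[
c=\sum_{i\in S}\wt a^i-\sum_{i,k\in S,\ i<k}N(a^i,a^k).
\]
Now apply \eqref{eq:assoc} to $\ba_S$.
\end{proof}

We shall use two general theorems. The second assertion of the first
one is immediate from the spanning set in \cite[Lemma 3.3]{Y}, whose
members involve finitely many generators and strictly monotone
modes.

\begin{thm}[{\cite[Lemma 3.3, Corollary 3.8]{Y}}]\label{thm:Y}
Let $g$ be an automorphism of finite order $T$ of a $C_2$-cofinite
vertex operator algebra of CFT type. Every weak $g$-twisted module
admits a $\frac1T\N$-grading, and the submodule generated by an
eigenvector of $L(0)$ is ordinary.
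\end{thm}

For a twisted module $E$, let $E\circ\tau$ be the same space with
the vertex operators $Y_E(\tau a,z)$.

\begin{thm}[{\cite[Theorem 2]{MT}}]\label{thm:MT}
Let $V$ be simple. Take a finite set of inequivalent simple ordinary
modules $E$, each twisted by a power of $\tau$, which is closed up
to isomorphism under $E\mapsto E\circ\tau$. If $E\circ\tau\cong E$,
then $\la\tau\ra$ acts on $E$ and the three eigenspaces $E(\vep)$,
$\vep=0,1,2$, are simple $U$-modules. Otherwise $E$ is itself a
simple $U$-module. The only isomorphisms among all these $U$-modules
are $E\cong E\circ\tau\cong E\circ\tau^2$ in the second case.
\end{thm}

\section{The fixed point subalgebra $V_L^\tau$}\label{sec:Subalgebra}

The lattice $L=\sqrt2A_2$ is spanned by $\be_0,\be_1,\be_2$, where
\[
\be_0+\be_1+\be_2=0,\qquad\la\be_i,\be_i\ra=4,\qquad
\la\be_i,\be_k\ra=-2\quad(i\ne k).
\]
All inner products are even, so $V_L=M(1)\otimes\C[L]$ with the
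untwisted group algebra \cite{FLM}. The isometry
$\tau:\be_i\mapsto\be_{i+1}$ acts on both factors, with
$\tau e^\be=e^{\tau\be}$. From here on $V=V_L$ and $U=V_L^\tau$.

We recall what is known about $V$. It is simple and $C_2$-cofinite
\cite[Proposition 12.5]{DLM2}. Every weak $V$-module is a direct sum
of the $12$ simple modules $V_{\gamma+L}$ indexed by $L^\perp/L$,
where $L^\perp$ is the dual lattice \cite{D},
\cite[Theorem 3.16]{DLM0}. For $g=\tau,\tau^2$, the ordinary
$g$-twisted $V$-modules are completely reducible, and the simple
ones are indexed by the fixed points of $g$ in $L^\perp/L$
\cite[Theorem 4.2]{BK}.

Three cosets are fixed by $\tau$, namely
$L^{(0,j)}=j(\be_2-\be_1)/3+L$ for $j=0,1,2$. The other nine form
three orbits, represented by $L^{(c,j)}=\be_1/2+L^{(0,j)}$. Thus
there are three simple $\tau$-twisted and three simple
$\tau^2$-twisted modules. They are twisted Fock spaces \cite{DL},
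and as in \cite{TY} we denote them by $V_L^{T_{\chi_j}}(\tau)$ and
$V_L^{T_{\chi'_j}}(\tau^2)$.

\begin{prop}\label{prop:30}
For $j,\vep=0,1,2$, the $30$ spaces
\begin{equation}\label{eq:30}
V_{L^{(0,j)}}(\vep),\qquad V_{L^{(c,j)}},\qquad
V_L^{T_{\chi_j}}(\tau)(\vep),\qquad V_L^{T_{\chi'_j}}(\tau^2)(\vep)
\end{equation}
are inequivalent simple $U$-modules. Every weak $V$-module twisted
by $1$, $\tau$ or $\tau^2$ is, as a $U$-module, a sum of copies of
them.
\end{prop}

\begin{proof}
Each of the six twisted modules $E$ satisfies $E\circ\tau\cong E$,
by means of $\exp(\pm2\pi\sqrt{-1}L(0))$. The first assertion
therefore follows from Theorem \ref{thm:MT}. For the second it
remains to see that a weak $g$-twisted module, $g=\tau,\tau^2$, is a
sum of ordinary ones. It is $\frac13\N$-gradable by Theorem
\ref{thm:Y}. Since $g$ fixes no nonzero vector of $L$, the twisted
Heisenberg algebra has no zero modes, and the module is a direct sum
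of copies of its Fock space \cite[Theorem 1.7.3]{FLM}. The vacuum
vectors of these copies generate the module, and $L(0)$ acts on them
as $1/9$. Now apply Theorem \ref{thm:Y} again.
\end{proof}

For $\mu\in\C^n$ put $\mu_S=\sum_{i\in S}\mu_i$. Given a list $\ba$
of length $n$ and $j\in\{0,1,2\}$, we say that $\mu$ has
\emph{type $j$} if $\mu_i\in-jr(a^i)/3+\Z$ for all $i$.

\begin{lem}\label{lem:d}
Let $\ba=(a^1,\ldots,a^n)$ be a list in which $a^1$ has nonzero
charge $r$. Put
\[
d=e^{\be_0}+\xi^re^{\be_1}+\xi^{2r}e^{\be_2},\qquad
\tba=(a^1,\ldots,a^n,d,d,d).
\]
Then $d$ has weight $2$ and charge $-r$, and the following hold.

$(1)$ Setting $x_{n+1}=x_{n+2}=x_{n+3}=y$ in $X_{\tba}[v]$ gives
\[
6\,y^{3N(d,v)}\prod_{i=1}^n(x_i-y)^{3N(a^i,d)}\,X_\ba[v].
\]

$(2)$ The linear forms $\mu\mapsto\mu_S$, with $S$ neutral for
$\tba$, span the dual of $\C^{n+3}$. If they all take integer values
at $\mu$, then $\mu$ has type $j$ for some $j$.
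\end{lem}

\begin{proof}
The weight and charge are clear, and $N(d,d)=2$. For (1) it suffices
to show that $X_{(d,d,d)}(y,y,y)=6$. The operator
$X_{(d,d,d)}(y_1,y_2,y_3)$ is the sum, over
$p_1,p_2,p_3\in\{0,1,2\}$, of
\[
\xi^{r(p_1+p_2+p_3)}
\prod_{i<k}(y_i-y_k)^{2+\la\be_{p_i},\be_{p_k}\ra}\,
{:}\prod_{i=1}^3Y(e^{\be_{p_i}},y_i){:}\,.
\]
On the diagonal only the six terms with distinct $p_i$ survive. Each
of them equals $Y(e^{\be_0+\be_1+\be_2},y)=\mathrm{id}$.

For (2), the sets $\{1,n+k\}$ and $\{n+1,n+2,n+3\}$ are neutral, and
\begin{equation}\label{eq:three}
3\mu_1=\sum_{k=1}^3(\mu_1+\mu_{n+k})-(\mu_{n+1}+\mu_{n+2}+\mu_{n+3}).
\end{equation}
If the $i$th entry of $\tba$ has charge $0$, $-r$ or $r$, then
$\{i\}$, $\{1,i\}$ or $\{i,n+1\}$ is neutral, respectively. So if
all the forms vanish at $\mu$, then $\mu_1=0$ and hence $\mu=0$. If
their values are integers, then $\mu_1\in-jr/3+\Z$ for some $j$, and
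in the three cases $\mu_i$ is congruent to $0$, $-\mu_1$ or $\mu_1$
modulo $\Z$.
\end{proof}

The next proof follows the method of \cite{R,DRW} and uses Li's
increasing filtration \cite{Li3}.

\begin{thm}\label{thm:C2}
The vertex operator algebra $V_L^\tau$ is simple and $C_2$-cofinite.
\end{thm}

\begin{proof}
It is simple because it occurs in \eqref{eq:30}. Define
$\pi:V\to U/C_2(U)$ by $\pi(v)=v^0+C_2(U)$. For $u\in U$ and
$v\in V$, the series $\pi(Y(u,t)v)$ contains no positive power of
$t$. Put $\partial_S=\sum_{i\in S}\partial/\partial x_i$. Let $F_s$
be the span of all vectors $a^1_{m_1}\cdots a^n_{m_n}\1$, where
$m_i\in\Z$ and the $a^i$ are homogeneous of positive weight with
$\sum_i\wt a^i\le s$. Then $V=\bigcup_sF_s$. We show that each
$\pi(F_s)$ is finite dimensional and that these spaces stabilize.

First, $G=\pi(X_\ba[\1])$ is a polynomial for every list $\ba$. If
$S$ is neutral, \eqref{eq:cluster} shows that $G(t+x_S,x_{S^c})$ has
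degree at most $\deg P$ in $t$, so a power of $\partial_S$ kills
$G$. If these commuting operators $\partial_S$ span all the
$\partial/\partial x_i$, then a power of each
$\partial/\partial x_i$ kills $G$, and $G$ is a polynomial. This
covers lists in which every charge is zero, and by Lemma
\ref{lem:d}(2) it covers the lists $\tba$. Any other list may be
reordered so that $r(a^1)\ne0$, and the claim follows from Lemma
\ref{lem:d}(1) with $v=\1$ and $y=0$.

The series $\pi(Y(a^1,x_1)\cdots Y(a^n,x_n)\1)$ is the product of
$G$ with an element of the field $\C((x_1))\cdots((x_n))$, so its
coefficients span a finite dimensional space. Finitely many lists,
drawn from a homogeneous basis of $V$, suffice to span $F_s$. Hence
$\dim\pi(F_s)<\infty$.

Next, let $\ba$ be a list of vectors of positive weight with total
weight $s$, and put
\[
Z_\ba(x)=\sum_{\al\in\N^n}x^\al\,
a^1_{-\al_1-1}\cdots a^n_{-\al_n-1}\1.
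\]
A commutator $[a_p,b_q]$ is a combination of modes of vectors of
weight less than $\wt a+\wt b$. Thus, modulo $F_{s-1}$, the factors
of $a^1_{m_1}\cdots a^n_{m_n}\1$ commute, and the vector vanishes if
some $m_i\ge0$. In particular, the coefficients of the series
$Z_\ba$ span $F_s$ modulo $F_{s-1}$. The vertex operator of a
coefficient of $Z_{\ba_S}$ is a normally ordered product of divided
derivatives, so for every subset $S$ we also get
\begin{equation}\label{eq:classical}
Z_\ba(t+x_S,x_{S^c})\equiv
Y(Z_{\ba_S}(x_S),t)\,Z_{\ba_{S^c}}(x_{S^c})\pmod{F_{s-1}}.
\end{equation}

Choose $k\ge4$ with $V_m\subset C_2(V)$ for all $m\ge k$. A vector
$b$ in such a $V_m$ is a sum of vectors $b'_{-2}b''$ with
$\wt b'+\wt b''=m-1$. Therefore
\begin{equation}\label{eq:drop}
b_pF_l\subset F_{l+m-1}\qquad(b\in V_m,\ m\ge k,\ p\in\Z).
\end{equation}
Let $s\ge3k^2$, and let $\bar Z$ be the image of $Z_\ba$ in
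$\pi(V)/\pi(F_{s-1})$. We claim that $\bar Z=0$. This follows from
\eqref{eq:drop} if some $\wt a^i\ge k$. Otherwise $n>3k$, and there
is a set $T$ of $k$ indices at which the charges agree. Every
$3$-element subset $S$ of $T$ is neutral, so $\partial_S\bar Z=0$ by
\eqref{eq:classical}. As $k\ge4$, these operators span the
$\partial/\partial x_i$ with $i\in T$. Thus $\bar Z$ does not depend
on $x_T$. But \eqref{eq:classical} gives
$Z_\ba|_{x_T=0}\equiv b_{-1}Z_{\ba_{T^c}}$, where $b=Z_{\ba_T}(0)$
has weight $\sum_{i\in T}\wt a^i\ge k$. So $\bar Z=0$ by
\eqref{eq:drop}. Hence $\pi(F_s)=\pi(F_{s-1})$ for all $s\ge3k^2$.
\end{proof}

\section{Structure of matrix coefficients}\label{sec:Structure}

Let $M=\bigoplus_{m\in\N}M_{(m)}$ be any $\N$-graded weak
$U$-module. Fix $w\in M_{(m)}$ and $f\in M_{(m')}^*$, and extend $f$
by zero on the other homogeneous subspaces. Define a linear
functional on $V$ by
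\begin{equation}\label{eq:phi}
\phi(v)=\la f,Y_M(v^0,1)w\ra.
\end{equation}
Let $u\in U_k$ and $v\in V$. By the usual duality for products and
iterates \cite{FHL}, which requires only the Jacobi identity and a
grading bounded below, there is a function
$R\in\C[z^{\pm1},(z-1)^{-1}]$ with the expansions
\begin{equation}\label{eq:duality}
\begin{aligned}
&\phi(Y(u,z-1)v)&&\text{at }z=1,\\
&\la f,Y_M(v^0,1)Y_M(u,z)w\ra&&\text{at }z=0,\\
&\la f,Y_M(u,z)Y_M(v^0,1)w\ra&&\text{at }z=\infty.
\end{aligned}
\end{equation}
Since $M$ has no negative degrees, the last two expansions show that
$z^kR$ has a pole of order at most $m$ at $0$ and at most $m'$ at
$\infty$. These bounds do not depend on $u$ or $v$.

Put $z_i=1+x_i$, $D_i=z_i\,\partial/\partial x_i$ and
$D_S=\sum_{i\in S}D_i$. For $\mu\in\C^n$ we regard
$z^\mu=\prod_iz_i^{\mu_i}$ as an element of $\C[[x]]$ by binomial
expansion. These monomials are linearly independent, and every joint
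eigenvector of $D_1,\ldots,D_n$ in $\C[[x]]$ is a multiple of one of
them.

\begin{lem}\label{lem:Euler}
Let $S$ be neutral for $\ba$ and let $v\in V$. Then
$G=\phi(X_\ba[v])$ is annihilated by $\prod_{l=l_0}^{l_1}(D_S-l)$,
where $l_0=-m-\sum_{i\in S}\wt a^i$ and $l_1$ is a sufficiently
large integer.
\end{lem}

\begin{proof}
Put $\lambda=1+t$ and
$G_\lambda=G(t+\lambda x_S,x_{S^c})\in\C[[t,x]]$. This is the result
of replacing $z_i$ by $\lambda z_i$ for $i\in S$. Replace $x_S$ by
$\lambda x_S$ in \eqref{eq:cluster} and apply $\phi$. We obtain
\[
G_\lambda=\lambda^{-c}P(t+\lambda x_S,x_{S^c})
\sum_\al x_S^\al\,\lambda^{c+|\al|}\phi(Y(u_\al,\lambda-1)v').
\]
Recall that $u_\al\in U_{c+|\al|}$. By the bounds above, the
coefficient of each monomial in $x$ on the right lies in
$\C[\lambda^{\pm1},(\lambda-1)^{-1}]$, has order at least
$-m-c\ge l_0$ at $0$, and has degree at most $l_1=m'-c+\deg P$ at
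$\infty$. The left side shows that it has no pole at $\lambda=1$.
Hence
\[
G_\lambda=\sum_{l=l_0}^{l_1}\lambda^l\,G^{(l)},\qquad
G^{(l)}\in\C[[x]].
\]
By the chain rule,
$\lambda\,\partial G_\lambda/\partial\lambda=(D_SG)_\lambda$. Apply
$\prod_l(\lambda\,\partial/\partial\lambda-l)$ to $G_\lambda$ and
set $\lambda=1$.
\end{proof}

\begin{prop}\label{prop:algebraic}
For each homogeneous $a\in V$ there is a constant $C(a)$, depending
only on $a$ and $m$, with the following property. For every list
$\ba$ and every $v\in V$, the series $\phi(X_\ba[v])$ is a finite
linear combination of monomials $z^\mu$, where each $\mu$ has type
$0$, $1$ or $2$ and satisfies $\mu_i\ge-C(a^i)$ for all $i$.
\end{prop}

\begin{proof}
Put $G=\phi(X_\ba[v])$. If all charges are zero, apply Lemma
\ref{lem:Euler} to the singletons. Otherwise reorder the list so
that $r(a^1)\ne0$, and take $d$ and $\tba$ as in Lemma \ref{lem:d}.

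By Lemma \ref{lem:Euler}, $\phi(X_{\tba}[v])$ is a finite sum of
joint eigenvectors of the commuting operators $D_S$, with $S$
neutral for $\tba$, and the eigenvalues are integers. By Lemma
\ref{lem:d}(2), these operators span $D_1,\ldots,D_{n+3}$. Thus
$\phi(X_{\tba}[v])=\sum_\mu c_\mu z^\mu$ is a finite sum in which
every $\mu$ has a type. The lower bound in Lemma \ref{lem:Euler}
gives
\begin{equation}\label{eq:pair}
\mu_1+\mu_{n+k}\ge-m-\wt a^1-2\qquad(k=1,2,3).
\end{equation}

Write $\mu_*=\mu_{n+1}+\mu_{n+2}+\mu_{n+3}\in\Z$. With $\zeta=1+y$,
Lemma \ref{lem:d}(1) reads
\[
\sum_\mu c_\mu z_1^{\mu_1}\cdots z_n^{\mu_n}\zeta^{\mu_*}
=6(\zeta-1)^{3N(d,v)}\prod_{i=1}^n(z_i-\zeta)^{3N(a^i,d)}\,G.
\]
Both sides are Laurent polynomials in $\zeta$ over
$\C[[x_1,\ldots,x_n]]$. Comparing the coefficients of $\zeta^0$, we
find
\[
G=\pm\frac16\sum_{\mu_*=0}c_\mu\prod_{i=1}^nz_i^{\mu_i-3N(a^i,d)}.
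\]
So $G$ is a finite combination of monomials which have a type. When
$\mu_*=0$, \eqref{eq:three} and \eqref{eq:pair} give
$\mu_1\ge-m-\wt a^1-2$. Any entry of nonzero charge could have been
placed first, so for such an entry $a$ we may take
$C(a)=m+\wt a+2+3N(a,d)$. For an entry $a$ of charge zero, Lemma
\ref{lem:Euler} applied to $G$ and a singleton gives
$C(a)=m+\wt a$.
\end{proof}

\section{Classification of simple modules}\label{sec:Classification}

We keep the module $M$ and turn the conclusion of Proposition
\ref{prop:algebraic} into a definition. Let
$I=\bigcup_mM_{(m)}^*$. Let $W$ be the vector space of all families
$\phi=(\phi_f)_{f\in I}$ of linear functionals on $V$ for which
there exist constants $C(a)$ such that
\begin{quote}
for all $f$, $\ba$ and $v$, the series $\phi_f(X_\ba[v])$ is a
finite linear combination of monomials $z^\mu$, where each $\mu$ has
a type and $\mu_i\ge-C(a^i)$ for all $i$.
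\end{quote}
The constants may depend on $\phi$ but not on $f$. Let $W_j$ be the
subspace of families for which every $\mu$ that occurs has type $j$.

Embed the ring $\R=\C[z^{\pm1/3},(z-1)^{-1}]$ in $\C((z-1))$ by
binomial expansion, and let $\iota:\R\to\C((z^{1/3}))$ be expansion
at $z=0$. For $\phi\in W$ and $b,v\in V$, lists of length one show
that $\phi_f(Y(b,z-1)v)\in\R$. We may therefore define families
$b_k\phi$, $k\in\frac13\Z$, and their generating series
$Y_W(b,z)\phi=\sum_k(b_k\phi)z^{-k-1}$ by
\begin{equation}\label{eq:action}
(Y_W(b,z)\phi)_f(v)=\iota\,\phi_f(Y(b,z-1)v).
\end{equation}
Clearly $Y_W(\1,z)=\mathrm{id}$. For homogeneous $b$, the exponents
of $z$ in \eqref{eq:action} are at least $-C(b)$. They lie in
$-jr(b)/3+\Z$ if $\phi\in W_j$.

\begin{lem}\label{lem:stable}
The operators $b_k$ preserve $W$ and each $W_j$. If $b$ is
homogeneous of nonzero charge and $k\in jr(b)/3+\Z$, then
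$b_kW\subset W_j$.
\end{lem}

\begin{proof}
Let $b$ be homogeneous. Append it to a list $\ba$, with the variable
$z-1$, and move its vertex operator to the left. Applying $\phi_f$,
and then $\iota$ to the coefficient of each monomial in $x$, gives
\begin{equation}\label{eq:append}
\begin{split}
\phi_f(X_{(\ba,b)}[v])
={}&(z-1)^{N(b,v)}\prod_i(z_i-z)^{N(a^i,b)}\\
&\times(Y_W(b,z)\phi)_f(X_\ba[v])
\end{split}
\end{equation}
in $\C[[x]]((z^{1/3}))$. The left side is a finite combination of
monomials $z_1^{\mu_1}\cdots z_n^{\mu_n}z^\nu$. Both $z-1$ and
$z_i-z$ are units in this ring, with
$(z_i-z)^{-1}=\sum_{l\ge0}z_i^{-l-1}z^l$. Divide by them and take
the coefficient of $z^{-k-1}$. This expresses
$(b_k\phi)_f(X_\ba[v])$ as a finite combination of monomials
\[
\prod_iz_i^{\mu_i-N(a^i,b)-l_i},
\]
where $(\mu,\nu)$ occurs on the left of \eqref{eq:append},
$-k-1-\nu\in\N$, and the $l_i$ are integers with
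$0\le l_i\le-k-1-\nu\le C(b)-k-1$. The exponent of $z_i$ is thus
bounded below in terms of $a^i$, $b$, $k$ and $\phi$ alone. Each
monomial inherits the type of $(\mu,\nu)$. If $r(b)\ne0$, that type
is determined by the congruence $\nu\equiv-k$ modulo $\Z$.
\end{proof}

\begin{lem}\label{lem:twisted}
Each $W_j$ is a weak $\tau^j$-twisted $V$-module, and
$W=W_0+W_1+W_2$.
\end{lem}

\begin{proof}
Let $a,b$ be homogeneous, let $N=N(a,b)$ and $\phi\in W$, and put
\[
A(z_1,z_2)=(z_1-z_2)^NY_W(a,z_1)Y_W(b,z_2)\phi.
\]
Take $\ba=(a)$ in \eqref{eq:append} and apply $\iota$ in the
variable $z_1$. We see that $A(z_1,z_2)_f(v)$ is the expansion at
$z_1=z_2=0$ of
\[
H(z_1,z_2)=\phi_f\big(X_{(a,b)}(z_1-1,z_2-1)v\big)\in\R\otimes\R.
\]
By locality in $V$, the opposite order of the two operators leads to
the same function $H$. Hence
\begin{equation}\label{eq:local}
A(z_1,z_2)=(z_1-z_2)^NY_W(b,z_2)Y_W(a,z_1)\phi,
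\end{equation}
and the exponents of both variables in $A$ are bounded below.
Setting $(t,x_1,x_2)=(z_2-1,z_0,0)$ in \eqref{eq:assoc} gives
\[
H(z_2+z_0,z_2)=z_0^N\phi_f\big(Y(Y(a,z_0)b,z_2-1)v\big)
\]
in $\R[[z_0]]$. Since $\iota$ is a ring homomorphism commuting with
differentiation, it follows that
\begin{equation}\label{eq:iterate}
A(z_2+z_0,z_2)=z_0^NY_W(Y(a,z_0)b,z_2)\phi.
\end{equation}

The passage to the Jacobi identity is standard (cf.\ \cite{Li1}).
Let $\phi\in W_j$ and $\rho=jr(a)/3$, so that $z_1^\rho A$ involves
only integer powers of $z_1$. Apply the left side of
\eqref{eq:Jacobi} to $\phi$ and multiply by $z_0^N$. By
\eqref{eq:local} and the elementary $\delta$-function identities,
the result is
\begin{align*}
&z_1^{-1}\delta\Big(\frac{z_2+z_0}{z_1}\Big)A(z_1,z_2)\\
&\qquad=z_1^{-1}\Big(\frac{z_2+z_0}{z_1}\Big)^{\rho}
\delta\Big(\frac{z_2+z_0}{z_1}\Big)A(z_2+z_0,z_2)\\
&\qquad=z_2^{-1}\Big(\frac{z_1-z_0}{z_2}\Big)^{-\rho}
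\delta\Big(\frac{z_1-z_0}{z_2}\Big)A(z_2+z_0,z_2).
\end{align*}
Together with \eqref{eq:iterate}, this proves \eqref{eq:Jacobi} on
$W_j$.

Finally, the two eigenspaces of $\tau$ in $V_1\cong\C\otimes_\Z L$
are dual to each other. So we can choose $a,b\in V_1$ of charges $1$
and $2$ with $a_1b=\1$, and then $N=2$. For any $\phi\in W$, putting
$z_0=0$ in \eqref{eq:iterate} gives $\phi=A(z_2,z_2)$. The constant
term of the right side is a finite combination of vectors
$a_kb_l\phi$. Each of them lies in some $W_j$ by Lemma
\ref{lem:stable}.
\end{proof}

\begin{prop}\label{prop:embed}
Every $\N$-graded weak $U$-module $M$ is, as a weak $U$-module, a
direct sum of copies of the modules \eqref{eq:30}.
\end{prop}

\begin{proof}
For $w\in M$ define a family $\Phi(w)$ by
$\Phi(w)_f(v)=\la f,Y_M(v^0,1)w\ra$. Proposition
\ref{prop:algebraic} shows that $\Phi(w)\in W$, because its
constants are independent of $f$. The map $\Phi:M\to W$ is injective
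since $\Phi(w)_f(\1)=\la f,w\ra$. For $u\in U$, the first two lines
of \eqref{eq:duality} say that
\[
Y_W(u,z)\Phi(w)=\Phi(Y_M(u,z)w).
\]
Thus $M$ is isomorphic to a $U$-submodule of $W$. By Lemma
\ref{lem:twisted} and Proposition \ref{prop:30}, $W$ is a sum of
simple $U$-modules from \eqref{eq:30}. Every submodule of $W$ is
therefore a direct sum of such modules.
\end{proof}

\begin{thm}\label{thm:classification}
Up to isomorphism, the simple $V_L^\tau$-modules are precisely the
$30$ inequivalent modules \eqref{eq:30}.
\end{thm}

\begin{proof}
A simple ordinary module admits an $\N$-grading, and so does a
simple weak module by Theorems \ref{thm:C2} and \ref{thm:Y}. Apply
Propositions \ref{prop:embed} and \ref{prop:30}.
\end{proof}

\begin{thm}\label{thm:rational}
The vertex operator algebra $V_L^\tau$ is rational.
\end{thm}

\begin{proof}
We only need to choose the summands in Proposition \ref{prop:embed}
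compatibly with the grading of $M$. That proposition shows that
$L(0)$ is diagonalizable on $M$. The operator which acts on
$M_{(m)}$ as $L(0)-m$ is then diagonalizable, and it commutes with
$U$. Decompose each of its eigenspaces into simple submodules. These
are stable under $L(0)$ and hence graded.
\end{proof}

\begin{cor}
The Zhu algebra of $V_L^\tau$ is isomorphic to
$\C^{\oplus23}\oplus\mathrm{Mat}_2(\C)^{\oplus7}$.
\end{cor}

\begin{proof}
By rationality it is the direct sum of the endomorphism algebras of
the lowest weight spaces of the simple modules \cite{Z}. That space
has dimension two for $V_{L^{(c,0)}}$, where it is spanned by
$e^{\pm\be_1/2}$, and for the eigenspace of lowest weight $7/9$ in
each of the six twisted Fock spaces. It has dimension one for the
other $23$ modules.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK}
B. Bakalov and V. G. Kac, Twisted modules over lattice vertex
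algebras, in: \emph{Lie Theory and Its Applications in Physics V},
World Scientific, 2004, 3--26; arXiv:math/0402315.

\bibitem{CM}
S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex
operator subalgebras, arXiv:1603.05645.

\bibitem{D}
C. Dong, Vertex algebras associated with even lattices,
\emph{J. Algebra} \textbf{161} (1993), 245--265.

\bibitem{DL}
C. Dong and J. Lepowsky, The algebraic structure of relative twisted
vertex operators, \emph{J. Pure Appl. Algebra} \textbf{110} (1996),
259--295.

\bibitem{DLM0}
C. Dong, H. Li and G. Mason, Regularity of rational vertex operator
algebras, \emph{Adv. Math.} \textbf{132} (1997), 148--166.

\bibitem{DLM1}
C. Dong, H. Li and G. Mason, Twisted representations of vertex
operator algebras, \emph{Math. Ann.} \textbf{310} (1998), 571--600.

\bibitem{DLM2}
C. Dong, H. Li and G. Mason, Modular-invariance of trace functions
in orbifold theory and generalized moonshine,
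\emph{Comm. Math. Phys.} \textbf{214} (2000), 1--56.

\bibitem{DRW}
C. Dong, L. Ren and H. Wang, Finite groups as full automorphism
groups of holomorphic vertex operator algebras, arXiv:2612.41424.

\bibitem{FHL}
I. B. Frenkel, Y.-Z. Huang and J. Lepowsky, \emph{On axiomatic
approaches to vertex operator algebras and modules}, Mem. Amer.
Math. Soc. \textbf{104}, 1993.

\bibitem{FLM}
I. B. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex Operator
Algebras and the Monster}, Academic Press, 1988.

\bibitem{HLZ}
Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor category
theory for generalized modules for a conformal vertex algebra,
I--VIII, arXiv:1012.4193 and its sequels.

\bibitem{K}
V. G. Kac, \emph{Vertex Algebras for Beginners}, 2nd ed., Amer.
Math. Soc., 1998.

\bibitem{Li1}
H. Li, Local systems of twisted vertex operators, vertex operator
superalgebras and twisted modules, \emph{Contemp. Math.}
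\textbf{193} (1996), 203--236.

\bibitem{Li2}
H. Li, Regular representations of vertex operator algebras,
\emph{Commun. Contemp. Math.} \textbf{4} (2002), 639--683.

\bibitem{Li3}
H. Li, Vertex algebras and vertex Poisson algebras,
\emph{Commun. Contemp. Math.} \textbf{6} (2004), 61--110.

\bibitem{LS}
H. Li and J. Sun, Twisted regular representations of vertex operator
algebras, arXiv:2206.03455.

\bibitem{McR}
R. McRae, Twisted modules and $G$-equivariantization in logarithmic
conformal field theory, \emph{Comm. Math. Phys.} \textbf{383}
(2021), 1939--2019.

\bibitem{M1}
M. Miyamoto, A $\Z_3$-orbifold theory of lattice vertex operator
algebra and $\Z_3$-orbifold constructions, arXiv:1003.0237.

\bibitem{M2}
M. Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models,
\emph{Comm. Math. Phys.} \textbf{335} (2015), 1279--1286.

\bibitem{MT}
M. Miyamoto and K. Tanabe, Uniform product of $A_{g,n}(V)$ for an
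orbifold model $V$ and $G$-twisted Zhu algebra, \emph{J. Algebra}
\textbf{274} (2004), 80--96.

\bibitem{R}
A. Riesen, Associated varieties of finite-group orbifolds,
arXiv:2611.03611.

\bibitem{TY}
K. Tanabe and H. Yamada, The fixed point subalgebra of a lattice
vertex operator algebra by an automorphism of order three,
\emph{Pacific J. Math.} \textbf{230} (2007), 469--510;
arXiv:math/0508175.

\bibitem{Y}
H. Yamauchi, Modularity on vertex operator algebras arising from
semisimple primary vectors, \emph{Internat. J. Math.} \textbf{15}
(2004), 87--109.

\bibitem{Z}
Y. Zhu, Modular invariance of characters of vertex operator
algebras, \emph{J. Amer. Math. Soc.} \textbf{9} (1996), 237--302.

\end{thebibliography}
\end{document}
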